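\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[tmargin=2.0cm,bmargin=2.0cm,lmargin=3.0cm,rmargin=3.0cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\Rd{{\R^d}}
\def\e{{\mathrm{e}}}
\def\rd{{\mathrm{d}}}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the Yaglom limit for stable processes in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G52, 60J35, 60F05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bogdan, Palmowski and Wang on the Yaglom limit and the entrance law of the isotropic $\alpha$-stable L\'evy process killed outside a Lipschitz cone. The convergence comes out in a stronger form: the conditional density divided by its limit tends to $1$ uniformly on the whole cone, at a power rate.

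The proof rests on one observation. For a bridge that starts near the vertex, the density of the midpoint has a lower bound which does not depend on the endpoint. Doubling the time therefore contracts the oscillation of a ratio of two heat kernels, and the limit exists by the Cauchy criterion.

\vspace{3mm}

\noindent {\sc Keywords.} Yaglom limit $\star$ stable process $\star$ Lipschitz cone $\star$ entrance law $\star$ Doeblin condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $\alpha\in(0,2)$ and a dimension $d\ge 1$. Consider the isotropic $\alpha$-stable L\'evy process $X$ in $\Rd$, with law $\P_x$ and expectation $\E_x$ when $X_0=x$. Given a Lipschitz cone $\Gamma\subset\Rd$ with vertex $0$, put
\[
\tau_\Gamma=\inf\{t>0:\ X_t\notin\Gamma\}.
\]
Bogdan, Palmowski and Wang \cite[Theorem~1.1]{BPW} proved that the rescaled process, conditioned on survival, has a limit law, the \emph{Yaglom limit}.

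\begin{thm}\label{thm:Y}
The cone $\Gamma$ carries a probability measure $\mu$ such that, for all $x\in\Gamma$ and all Borel sets $A\subset\Rd$,
\[
\lim_{t\to\infty}\P_x\big(t^{-1/\alpha}X_t\in A\,\big|\,\tau_\Gamma>t\big)=\mu(A).
\]
\end{thm}

They also showed that $\mu$ is quasi-stationary after rescaling.

\begin{prop}\label{prop:qs}
If $X_0$ has law $\mu$ and $t\ge0$, then the law of $(t+1)^{-1/\alpha}X_t$ given $\tau_\Gamma>t$ is again $\mu$.
\end{prop}

Both statements follow from the main result of \cite{BPW}, which gives the limit of the heat kernel of $\Gamma$ at the vertex and is Theorem~\ref{thm:main} below. The purpose of this note is to prove all three by an elementary argument.

Limits of this kind go back to Yaglom \cite{Yaglom}. For one-dimensional self-similar processes they were obtained by Haas and Rivero \cite{HR}. In cones, Ba\~nuelos and Bogdan \cite{BB} constructed the Martin kernel and estimated the survival probability. Bogdan, Grzywny and Ryznar \cite{BGR} then proved an approximate factorization of the Dirichlet heat kernel. This is a two-sided estimate, and the existence of boundary limits of the normalized kernel was left in \cite{BGR} as a conjecture.

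We know of two proofs of Theorems~\ref{thm:Y} and~\ref{thm:main}, and both start from the factorization. The original one \cite{BPW} writes the survival probability as a Green potential through the Ikeda--Watanabe formula. It finds the limits of Green potentials at the vertex from the boundary Harnack principle, extracts a limit measure by Prokhorov's theorem, and identifies it by means of the generator. Armstrong, Bogdan and Rutkowski \cite{ABR} carried this method over to bounded Lipschitz sets, where they also obtained H\"older rates. The second proof is due to Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite{BKLP} and covers fat cones. It passes to a Doob transform and then to an Ornstein--Uhlenbeck semigroup. A stationary density is produced by weak compactness in $L^1$ and the Schauder--Tychonoff theorem, convergence in $L^1$ comes from an ergodic theorem of Kulik and Scheutzow, and further estimates upgrade it to pointwise convergence. Le\.zaj \cite{Lezaj} extended that approach to non-symmetric stable processes.

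We also start from the factorization, but after it we need only scaling and the Chapman--Kolmogorov equation to obtain the limit. The proof has no Green function, auxiliary semigroup, compactness argument, fixed point theorem or ergodic theorem. The Martin kernel plays no part in Theorem~\ref{thm:Y}, and in Theorem~\ref{thm:main} it only serves to identify the scaling exponent.

The idea is to look backwards in time. The forward transition kernel has no uniform minorant, because a process started far away is unlikely to come near the vertex in unit time. A bridge of length $2$ that starts near the vertex behaves better: wherever it ends, its midpoint lies in the unit ball with probability bounded below. This gives a Doeblin condition on the whole cone. The tools are classical. Contraction of ratios by positive kernels is due to Birkhoff \cite{Birkhoff} and Hopf \cite{Hopf}, and reduction of oscillation from scale to scale is the usual route to boundary limits of ratios of harmonic functions \cite{Bogdan,BKK}. Doeblin conditions are used for quasi-stationary distributions by Champagnat and Villemonais \cite{CV}, and backward kernels are standard in filtering theory \cite{CMR}. Our contribution is to notice that the factorization supplies such a condition for the bridge, and that this alone yields the theorem.

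Section~\ref{sec:prel} lists the facts that we quote. Section~\ref{sec:main} states the main theorem and the lemma behind it, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:fat} points out that they apply to fat cones as well.

\section{Preliminaries}\label{sec:prel}

All sets and functions are Borel. We write $f\approx g$ if $f/g$ stays between two positive constants. The process $X$ has c\`adl\`ag paths and $\E_0\e^{\mathrm{i}\xi\cdot X_t}=\e^{-t|\xi|^\alpha}$. The density $p_1$ of $X_1-X_0$ satisfies \cite{BG}
\begin{equation}\label{eq:free}
p_1(z)\approx(1+|z|)^{-d-\alpha},\qquad z\in\Rd.
\end{equation}

By a \emph{Lipschitz cone} we mean, as in \cite{BPW}, an open set $\Gamma$ with the following properties: $0\in\partial\Gamma$; $r\Gamma=\Gamma$ for all $r>0$; and in a ball of fixed radius about any boundary point, $\Gamma$ is, in suitable orthonormal coordinates, the region above the graph of a function with a fixed Lipschitz constant. We put $\Gamma_r=\{x\in\Gamma:|x|<r\}$.

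Let $p^\Gamma_t(x,y)$ be the transition density of $X$ killed at $\tau_\Gamma$. It is continuous and strictly positive on $(0,\infty)\times\Gamma\times\Gamma$, and
\begin{align}
p^\Gamma_{t+s}(x,y)&=\int_\Gamma p^\Gamma_t(x,z)\,p^\Gamma_s(z,y)\,\rd z,\label{eq:CK}\\
p^\Gamma_t(x,y)&=t^{-d/\alpha}\,p^\Gamma_1(t^{-1/\alpha}x,t^{-1/\alpha}y),\label{eq:sc}
\end{align}
see \cite[Section~2]{BGR}. For $x,y\in\Gamma$ we define
\[
h(x)=\P_x(\tau_\Gamma>1)=\int_\Gamma p^\Gamma_1(x,z)\,\rd z,\qquad g(y)=\frac{h(y)}{(1+|y|)^{d+\alpha}}.
\]
Both functions are strictly positive, and \eqref{eq:sc} gives $\P_x(\tau_\Gamma>t)=h(t^{-1/\alpha}x)$.

We quote two results. Both predate \cite{BPW} and are used in both earlier proofs. The first is the approximate factorization \cite[Theorem~1]{BGR}:
\[
p_1^\Gamma(x,y)\approx h(x)\,h(y)\,p_1(y-x),\qquad x,y\in\Gamma.
\]
If $|x|<1$, then $1+|y-x|\approx 1+|y|$. So by \eqref{eq:free} there is $C\ge1$ such that
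\begin{equation}\label{eq:F}
C^{-1}h(x)g(y)\le p^\Gamma_1(x,y)\le C\,h(x)g(y),\qquad x\in\Gamma_1,\ y\in\Gamma.
\end{equation}

The second result defines the exponent $\beta$ that appears in the main theorem. Fix $x_0\in\Gamma$. By \cite[Theorem~3.2]{BB} there is a unique function $M\ge0$ on $\Rd$, the \emph{Martin kernel} with pole at infinity, such that $M(x_0)=1$, $M=0$ off $\Gamma$, and
\begin{equation}\label{eq:harm}
M(x)=\E_xM(X_{\tau_B}),\qquad x\in B,
\end{equation}
for every bounded open $B\subset\Gamma$. Here $\tau_B$ is the exit time of $B$. Moreover, $M$ is locally bounded and there is $\beta\in[0,\alpha)$ with $M(rx)=r^\beta M(x)$ for all $r>0$.

\section{Full picture}\label{sec:main}

We begin with the survival probability.

\begin{thm}\label{thm:surv}
The limit $C_1=\lim_{\Gamma\ni x\to0}\P_x(\tau_\Gamma>1)/M(x)$ exists in $(0,\infty)$, and $1/C_1=\int_\Gamma M\,\rd\mu$.
\end{thm}

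By scaling, this says that $\P_x(\tau_\Gamma>t)\sim C_1M(x)t^{-\beta/\alpha}$ as $t^{-1/\alpha}x\to0$. In \cite{BPW} the same constant is expressed through the Green function; we do not need or rederive that expression.

Here is the main theorem, \cite[Theorem~3.3]{BPW} (Theorem~5 in the 2016 preprint). The last assertion is an addition.

\begin{thm}\label{thm:main}
For every $t>0$ and $y\in\Gamma$ the limit
\begin{equation}\label{eq:n}
n_t(y)=\lim_{\Gamma\ni x\to0}\frac{p^\Gamma_t(x,y)}{\P_x(\tau_\Gamma>1)}
\end{equation}
exists in $(0,\infty)$. The function $(t,y)\mapsto n_t(y)$ is continuous, and $n_1$ is the density of $\mu$. For $s,t>0$ and $y\in\Gamma$,
\begin{align}
n_t(y)&=t^{-(d+\beta)/\alpha}\,n_1(t^{-1/\alpha}y),\label{eq:nsc}\\
n_1(y)&\approx\frac{\P_y(\tau_\Gamma>1)}{(1+|y|)^{d+\alpha}},\label{eq:nest}\\
n_{t+s}(y)&=\int_\Gamma n_t(z)\,p^\Gamma_s(z,y)\,\rd z.\label{eq:nent}
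\end{align}
For each $t$, the quotient in \eqref{eq:n} divided by $n_t(y)$ tends to $1$ uniformly in $y\in\Gamma$.
\end{thm}

Everything follows from one lemma about the probability densities
\[
f_x(y)=\frac{p_1^\Gamma(x,y)}{h(x)},\qquad x,y\in\Gamma.
\]

\begin{lemm}\label{lem:key}
There are constants $c,\gamma>0$ and a continuous function $n_1:\Gamma\to(0,\infty)$ such that
\begin{equation}\label{eq:key}
\e^{-c|x|^\gamma}\,n_1(y)\le f_x(y)\le \e^{c|x|^\gamma}\,n_1(y),\qquad x\in\Gamma_1,\ y\in\Gamma.
\end{equation}
\end{lemm}

Integrating \eqref{eq:key} and letting $x\to0$, we see that $n_1$ is a probability density on $\Gamma$. In the proofs below, $\mu$ is \emph{defined} as the measure on $\Gamma$ with density $n_1$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:key}}
Put $\lambda=2^{-1/\alpha}$.

\smallskip
\noindent\emph{Step 1: the midpoint of a bridge.}
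Let $x\in\Gamma_1$ and $y\in\Gamma$. Since $h(\lambda x)=\P_x(\tau_\Gamma>2)\le h(x)$, and hence also $g(\lambda y)\le\lambda^{-d-\alpha}g(y)$, we get from \eqref{eq:sc} and \eqref{eq:F} that
\[
p^\Gamma_2(x,y)=\lambda^d\,p_1^\Gamma(\lambda x,\lambda y)\le 2C\,h(x)g(y).
\]
By \eqref{eq:CK},
\[
b_{x,y}(z)=\frac{p^\Gamma_1(x,z)\,p^\Gamma_1(z,y)}{p^\Gamma_2(x,y)},\qquad z\in\Gamma,
\]
is a probability density. For $z\in\Gamma_1$ we may apply \eqref{eq:F} to both factors of the numerator, which is thus at least $C^{-2}h(x)g(z)h(z)g(y)$. The terms $h(x)g(y)$ cancel, and
\begin{equation}\label{eq:doeblin}
b_{x,y}(z)\ge m(z):=\frac{g(z)h(z)}{2C^3}\,\mathbf{1}_{\Gamma_1}(z),\qquad z\in\Gamma.
\end{equation}
The function $m$ depends on neither $x$ nor $y$. Its integral $\theta$ is positive, and $\theta<1$ because $b_{x,y}>0=m$ on $\Gamma\setminus\Gamma_1$.

\smallskip
\noindent\emph{Step 2: contraction.}
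For a function $u$ on $\Gamma$ lying between two positive constants, let $\osc u=(\sup u-\inf u)/\inf u$. This quantity does not change if we multiply $u$ by a positive constant or dilate its argument. Set
\[
\omega(r)=\sup_{x,x'\in\Gamma_r}\osc\frac{p^\Gamma_1(x',\cdot)}{p^\Gamma_1(x,\cdot)},\qquad 0<r\le1.
\]
Then $\omega$ is nondecreasing, and $\omega(1)\le C^4$ by \eqref{eq:F}. Take $x,x'\in\Gamma_r$ and consider
\[
u(y)=\frac{p^\Gamma_1(x',y)}{p^\Gamma_1(x,y)},\qquad
v(y)=\frac{p^\Gamma_2(x',y)}{p^\Gamma_2(x,y)}=\frac{p^\Gamma_1(\lambda x',\lambda y)}{p^\Gamma_1(\lambda x,\lambda y)}.
\]
By \eqref{eq:CK},
\[
v(y)=\int_\Gamma u\,b_{x,y}\,\rd z=\int_\Gamma u\,m\,\rd z+\int_\Gamma u\,(b_{x,y}-m)\,\rd z.
\]
The first equality shows that $\inf v\ge\inf u$. On the right, the first integral does not depend on $y$, while $b_{x,y}-m$ is nonnegative by \eqref{eq:doeblin} and has integral $1-\theta$. Hence $\sup v-\inf v\le(1-\theta)(\sup u-\inf u)$, and so $\osc v\le(1-\theta)\osc u$. Taking the supremum over $x,x'\in\Gamma_r$ gives
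\[
\omega(\lambda r)\le(1-\theta)\,\omega(r).
\]
Define $\gamma>0$ by $\lambda^\gamma=1-\theta$, and let $c=C^4\lambda^{-\gamma}$. If $\lambda^{k+1}<r\le\lambda^k$ with $k\in\{0,1,\ldots\}$, then
\[
\omega(r)\le\omega(\lambda^k)\le C^4\lambda^{k\gamma}\le c\,r^\gamma.
\]

\smallskip
\noindent\emph{Step 3: the Cauchy criterion.}
Let $x,x'\in\Gamma_r$, where $r\le1$. Since $f_x$ and $f_{x'}$ have the same integral, $\inf(f_{x'}/f_x)\le1$. Therefore $\sup(f_{x'}/f_x)\le1+\omega(r)$. The same holds with $x$ and $x'$ exchanged, so
\[
\sup_{y\in\Gamma}\big|\log f_{x'}(y)-\log f_x(y)\big|\le\omega(r)\le c\,r^\gamma.
\]
Thus, as $x'\to0$, the continuous functions $\log f_{x'}$ converge uniformly on $\Gamma$ to a finite continuous function, which we call $\log n_1$. Letting $x'\to0$ and then $r\downarrow|x|$ in the last display, we obtain \eqref{eq:key}.
\qed

\subsection{Proof of Theorem~\ref{thm:surv}}
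We use the invariance of the Martin kernel,
\begin{equation}\label{eq:inv}
M(x)=\int_\Gamma p^\Gamma_1(x,y)M(y)\,\rd y,\qquad x\in\Gamma.
\end{equation}
This identity is known \cite{KRS,BKLP}. For completeness we recall the argument of \cite[Theorem~3.1]{BKLP}. For $R>|x|$, \eqref{eq:harm} and the Markov property at time $1$ give $M(x)=\E_xM(X_{1\wedge\tau_{\Gamma_R}})$. Let $X^*=\sup_{s\le1}|X_s|$. The variable under the expectation is at most a constant times $(1+X^*)^\beta$. This bound is integrable by L\'evy's inequality $\P_0(X^*>r)\le2\P_0(|X_1|>r)$, by \eqref{eq:free}, and because $\beta<\alpha$. As soon as $R>X^*$, the variable equals $M(X_{1\wedge\tau_\Gamma})=M(X_1)\mathbf{1}_{\{\tau_\Gamma>1\}}$. Dominated convergence as $R\to\infty$ proves \eqref{eq:inv}.

Now \eqref{eq:inv} reads $M(x)/h(x)=\int_\Gamma f_xM\,\rd y$. By \eqref{eq:key}, it follows that $\int_\Gamma M\,\rd\mu$ is finite and is the limit of $M(x)/h(x)$ as $x\to0$. This limit is positive, because $n_1>0$ and \eqref{eq:inv} at $x_0$ shows that $M>0$ on a set of positive measure.
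\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $t>0$. By \eqref{eq:sc},
\[
\frac{p^\Gamma_t(x,y)}{h(x)}=t^{-d/\alpha}\,\frac{h(t^{-1/\alpha}x)}{h(x)}\,f_{t^{-1/\alpha}x}(t^{-1/\alpha}y).
\]
Let $x\to0$. The quotient on the right tends to $t^{-\beta/\alpha}$, by Theorem~\ref{thm:surv} and the homogeneity of $M$. The last factor is $(1+o(1))\,n_1(t^{-1/\alpha}y)$ uniformly in $y$, by Lemma~\ref{lem:key}. This proves \eqref{eq:n}, \eqref{eq:nsc} and the uniform convergence, and shows that the two meanings of $n_1$ agree. Positivity and joint continuity follow from \eqref{eq:nsc} and the corresponding properties of $n_1$.

To get \eqref{eq:nest}, divide \eqref{eq:F} by $h(x)$ and let $x\to0$. To get \eqref{eq:nent}, do the same in \eqref{eq:CK}. The limit passes under the integral because $p^\Gamma_t(x,z)/h(x)=(1+o(1))\,n_t(z)$ uniformly in $z$. It remains to see that $\mu$ is the Yaglom limit, which we do next.
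\qed

\subsection{Proof of Theorem~\ref{thm:Y}}
By \eqref{eq:sc},
\[
\P_x\big(t^{-1/\alpha}X_t\in A\,\big|\,\tau_\Gamma>t\big)=\int_{A\cap\Gamma}f_{t^{-1/\alpha}x}(y)\,\rd y.
\]
If $t>|x|^\alpha$, then by \eqref{eq:key} this lies between $\e^{-\varepsilon}\mu(A)$ and $\e^{\varepsilon}\mu(A)$, where $\varepsilon=c|x|^\gamma t^{-\gamma/\alpha}$.
\qed

\subsection{Proof of Proposition~\ref{prop:qs}}
We compute as in \cite{BPW}. The case $t=0$ is trivial. For $t>0$ and $A\subset\Gamma$, \eqref{eq:nent} and \eqref{eq:nsc} give
\[
\int_\Gamma\P_z\big((t+1)^{-1/\alpha}X_t\in A,\ \tau_\Gamma>t\big)\,\mu(\rd z)
=\int_{(t+1)^{1/\alpha}A}n_{t+1}(y)\,\rd y=(t+1)^{-\beta/\alpha}\mu(A).
\]
Divide this by the same identity for $A=\Gamma$.
\qed

\section{Fat cones}\label{sec:fat}

An open cone $\Gamma$ with $0\in\partial\Gamma$ is \emph{fat} if there is $\kappa>0$ such that, for all $x\in\Gamma$ and $r>0$, the set $\Gamma\cap B(x,r)$ contains a ball of radius $\kappa r$. We used the Lipschitz condition only to quote \cite[Theorem~1]{BGR}, and that theorem holds for fat sets. The Martin kernel of \cite[Theorem~3.2]{BB} exists for every open cone. So all the statements and proofs above remain valid, word for word, for fat cones. In particular we recover \cite[Theorem~1.1]{BKLP}: the self-similar solution constructed there is $\lim_{x\to0}p^\Gamma_t(x,\cdot)/M(x)=C_1n_t$.

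\end{document}
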